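\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{tm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Nash's Bargaining Axioms when Both Players Have Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all single-valued solutions of the two-person bargaining problem with incomplete information that are individually rational, independent of irrelevant alternatives and insensitive to how the problem is represented. If types are verifiable when the agreement is carried out, there are exactly two: always disagreeing, and Myerson's solution, which we prove to be single-valued. Neither efficiency nor symmetry has to be assumed. If types are unverifiable, only disagreement remains. Giving up probability invariance leads to weighted Nash products, and to a characterization of the Harsanyi-Selten solution that covers correlated types. We draw consequences for the neutral bargaining solution, for bargaining with limited commitment and for the Nash program.
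\end{abstract}

\newpage

\section{Introduction}

In this paper, we determine what becomes of Nash's bargaining theorem when both players have private information. \citet{NA50} showed that a few consistency requirements single out one utility pair in every bargaining problem. We impose requirements of the same kind on Bayesian bargaining problems, with any finite number of types and any prior with full support, and we find all solutions that meet them.

For a concrete case, take the problem studied by \citet{DL24}. One of two players is to receive an indivisible dollar, and each knows privately what disagreement is worth to her. Van Damme and Lang prove that, for every prior with full support, an incentive compatible mechanism that always produces agreement cannot reward a player for having a good outside option. They observe that the two established solutions, the generalized Nash solution \citep{HS72,MY79} and the neutral solution \citep{MY84}, give up efficiency instead. They conclude that a satisfactory solution for players who can renegotiate is still missing. They also expect that linear problems like this one will be central to an axiomatization, just as they are in Nash's proof. Our results show how far a Nash-style axiomatization can go.

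We use five axioms. Two are substantive: individual rationality and independence of irrelevant alternatives (IIA). The other three say that equivalent descriptions of a situation have the same solution. It should not matter in which units a type's utility is measured (scale invariance). It should not matter how the weight that she attaches to a state is factored into a probability and a utility (Myerson's probability invariance). And it should not matter whether she has privately tossed a coin (the type splitting axiom of Harsanyi and Selten). Like Nash, we ask for a single utility allocation in each problem.

The answer depends on whether types can be verified when the agreement is carried out. If they can, Nash's theorem extends. Myerson's solution is then single-valued, and it is the only solution, apart from always disagreeing, that satisfies the axioms (Theorem 1). In one respect this conclusion is stronger than the one for complete information. There, the axioms allow any distribution of bargaining power \citep{KA77}; here, they force the players to have equal power.

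If types cannot be verified, so that agreements must be incentive compatible, the only solution that satisfies the axioms is to disagree in every problem (Theorem 2). No requirement of efficiency or fairness is involved in this impossibility. It is known that the generalized Nash solution violates probability invariance \citep{MY84}, and we show that the neutral solution can be multi-valued, even in the dollar problem. By Theorem 2, every other non-trivial proposal must also be multi-valued or violate an axiom.

We also find out what happens when probability invariance is dropped. If each player has at least two types, strict individual rationality, scale invariance and IIA imply that the solution maximizes a weighted Nash product (Theorem 3). Under further standard requirements, the weights are those of Harsanyi and Selten, for every prior (Theorem 4). Whatever the weights, the solution prescribes disagreement with positive probability in some dollar problem. Hence, the \textit{ex-post} efficient solution that van Damme and Lang call for cannot satisfy these three axioms on the class of all problems.

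The closest earlier work is \citet{MY84}, who defines the neutral solution as the smallest \textit{correspondence} that satisfies probability invariance, a version of IIA and a random dictatorship axiom. \citet{CM04} carry this approach over to verifiable types, and \citet{SA23} develops a related one for more players. In these papers, equal bargaining power enters through an axiom and the solution is identified by minimality. We know of no earlier result that settles whether Myerson's solution is single-valued, or that classifies the single-valued solutions. \citet{WE92} axiomatizes the generalized Nash solution in the mechanism framework for independent types, and finds that the axioms of Harsanyi and Selten cannot be used when types are correlated. From Myerson we take virtual utility and the idea of enlarging a problem until virtual utility is transferable. From \citet{RO77} we take the idea of deriving efficiency from individual rationality. Our main new step is to construct problems that fit inside two different enlargements at once, and so to compare the solutions of these enlargements.

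Section 2 sets up the model and states the axioms. Section 3 treats verifiable types and Section 4 unverifiable types. In Section 5 we drop probability invariance. Section 6 contains three applications and Section 7 concludes. Some proofs are collected in the Appendix.

\section{The model}

A \textit{bargaining problem} is a tuple $\Gamma=(T_1,T_2,f,A,a_0,u_1,u_2)$. Here $T_1$ and $T_2$ are finite, disjoint sets of types, and $f$ is a prior with full support on the set of states $T=T_1\times T_2$. Its marginals are $f_1$ and $f_2$. The set $A$ of alternatives is finite and contains the disagreement outcome $a_0$. The function $u_i:A\times T\to\R$ measures player $i$'s gain over disagreement, so $u_i(a_0,t)=0$; it is extended linearly to lotteries. We assume that some lottery gives both players a strictly positive gain in every state. Thus, it is common knowledge that disagreement is inefficient. We write $N=T_1\cup T_2$ for the set of all types and $j$ for the opponent of $i$. For vectors, $>$ means strictly larger in every coordinate, and division is coordinatewise.

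In a \textit{dollar problem}, $A=\{a_0,a_1,a_2\}$, each type $k$ has a disagreement value $d(k)\in(0,1)$, and $u_i(a_i,t)=1-d(t_i)$, $u_i(a_j,t)=-d(t_i)$.

A \textit{mechanism} is a map $\mu:T\to\Delta(A)$. If type $s\in T_i$ reports $k\in T_i$, she expects
\[
U^\mu(k|s)=\sum_{t_j\in T_j}f(t_j|s)\,u_i\big(\mu(k,t_j),(s,t_j)\big).
\]
Let $U^\mu(s)=U^\mu(s|s)$. With \textit{verifiable} types, every mechanism is feasible. With \textit{unverifiable} types, $\mu$ is feasible if it is incentive compatible, that is, if $U^\mu(s)\ge U^\mu(k|s)$ for all $k$ and $s$. In both cases, bargaining takes place when each player knows only her own type. The feasible mechanisms generate a polytope $F(\Gamma)\subset\R^N$ of vectors $U^\mu$, which contains $0$ and a strictly positive vector.

\subsection{Solutions and axioms}

A \textit{solution} assigns a vector $\sigma(\Gamma)\in F(\Gamma)$ to every problem $\Gamma$. Only the interim utilities have to be unique, not the mechanism. The \textit{disagreement solution} is $\sigma\equiv0$. The axioms are as follows.

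\medskip
\noindent\textbf{Individual rationality (IR).} $\sigma(\Gamma)\ge0$. (\textit{Strict} IR requires $\sigma(\Gamma)>0$.)

\medskip
\noindent\textbf{Independence of irrelevant alternatives (IIA).} If the problem $\Gamma$ results from $\Gamma'$ by deleting alternatives and $\sigma(\Gamma')\in F(\Gamma)$, then $\sigma(\Gamma)=\sigma(\Gamma')$.

\medskip
\noindent\textbf{Scale invariance (SI).} If each $u_i(a,t)$ is multiplied by a number $c(t_i)>0$, then each coordinate $\sigma(\Gamma)(k)$ is multiplied by $c(k)$.

\medskip
\noindent\textbf{Probability invariance (PI).} If $\Gamma$ and $\Gamma'$ have the same types and alternatives, and $f(t_j|t_i)u_i(a,t)=f'(t_j|t_i)u_i'(a,t)$ for all $i$, $a$ and $t$, then $\sigma(\Gamma)=\sigma(\Gamma')$.

\medskip
\noindent\textbf{Type splitting (TS).} Let $\varphi$ map each $T_i'$ onto $T_i$, and let the numbers $\theta(k')>0$ sum to one on each set $\varphi^{-1}(k)$. Define $\Gamma'$ by $f'(t')=\theta(t_1')\theta(t_2')f(\varphi(t'))$ and $u_i'(a,t')=u_i(a,\varphi(t'))$. Then $\sigma(\Gamma')=\sigma(\Gamma)\circ\varphi$.

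\medskip
When $\varphi$ is a bijection, TS just says that the names of the types do not matter. None of the axioms compares player 1 with player 2.

\subsection{Virtual utility and frames}

It is convenient to absorb the probabilities into the utilities. An \textit{array} is a pair $x=(x_1,x_2)$ of real functions on $T$. The array of an alternative or lottery $a$ is $x_i^a(t)=f(t)u_i(a,t)$. Under IIA, duplicating or renaming alternatives has no effect, so we identify alternatives with their arrays. For $s\in T_i$, put $X^\mu(k|s)=f_i(s)U^\mu(k|s)$ and $X^\mu(s)=X^\mu(s|s)$. We call $X^\mu\in\R^N$ the \textit{payoff vector} of $\mu$, and we write $\hat F(\Gamma)$ and $\hat\sigma(\Gamma)$ for the feasible set and the solution in these units. Given SI, axiom PI says exactly that $\hat\sigma$ depends on the arrays alone and not on $f$.

For $W:T\to\R$, let $|W|$ be the sum of $W$ over all states and $W[k]$ its sum over the states that contain type $k$. For $X\in\R^N$ and $K\subset N$, let $X(K)=\sum_{k\in K}X(k)$. Always choosing the array $x$ gives type $k\in T_i$ the payoff $x_i[k]$; we call this the payoff vector of $x$.

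A \textit{transfer} between $t_1\in T_1$ and $t_2\in T_2$ adds a number to $x_1(t_1,t_2)$ and subtracts it from $x_2(t_1,t_2)$. Call a set of types \textit{linked} if it is a singleton or contains types of both players. Since complete bipartite graphs are connected, we have:

\begin{obs}\label{o:tr}
By transfers within a linked set $K$, the payoff vector of an array can be changed by any vector that vanishes outside $K$ and sums to zero. In particular, if $X(N)=|W|$, some array with $x_1+x_2=W$ has payoff vector $X$.
\end{obs}

Take weights $\lambda\in\R^N_{++}$ and numbers $\alpha(k|s)\ge0$, one for each ordered pair of distinct types of the same player. The associated \textit{multiplier matrix} $L$ is the $N\times N$ matrix with entries $L(k,s)=-\alpha(k|s)$ for these pairs, $L(s,s)=\lambda(s)+\sum_k\alpha(k|s)$ on the diagonal, and zeros elsewhere. Its column sums are given by $\lambda$. Following \citet{MY84}, the \textit{virtual surplus} of the array $x$ in state $t$ is
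\[
V^L(x,t)=\sum_{i=1,2}\ \sum_{s\in T_i}L(t_i,s)\,x_i(s,t_j).
\]
Rearranging sums shows that, for every mechanism $\mu$,
\begin{equation}\label{e:lag}
\sum_t V^L(x^{\mu(t)},t)=\lambda\cdot X^\mu+\sum_{k,s}\alpha(k|s)\big[X^\mu(s)-X^\mu(k|s)\big].
\end{equation}
With verifiable types, we only use $\alpha=0$.

\begin{df}
Let $L$ be a multiplier matrix and $W:T\to\R_+$. An array $x$ lies in $(L,W)$ if $V^L(x,t)\le W(t)$ for all $t$. The pair $(L,W)$ is a frame if some strictly positive array lies in it. A problem lies in a frame if all its alternatives do. It fills the frame if, in addition, every $X\ge0$ with $\lambda\cdot X\le|W|$ belongs to $\hat F(\Gamma)$.
\end{df}

If $W>0$, then $(L,W)$ is always a frame. When $\alpha=0$, we write $(\lambda,W)$ for $(L,W)$. By \eqref{e:lag}, all feasible payoff vectors of a problem that lies in a frame satisfy $\lambda\cdot X\le|W|$. Frames thus play the part of the linear problems in Nash's proof.

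\begin{lm}\label{l:frame}
Fix the types and the prior, and let $\sigma$ satisfy IR and IIA. If the frame $(L,W)$ can be filled, all problems that fill it have the same solution, denoted $\rho(L,W)$. If $\Gamma$ lies in this frame and $\rho(L,W)\in\hat F(\Gamma)$, then $\hat\sigma(\Gamma)=\rho(L,W)$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:frame}]
Let $\Gamma^*$ fill the frame and let $\Gamma$ lie in it. The problem that has the alternatives of both also lies in the frame. By IR, its solution is feasible in $\Gamma^*$, so by IIA it equals $\hat\sigma(\Gamma^*)$. If this vector is feasible in $\Gamma$, as it is when $\Gamma$ fills the frame, IIA gives $\hat\sigma(\Gamma)=\hat\sigma(\Gamma^*)$.
\end{proof}

\section{The verifiable case}

Throughout this Section, types are verifiable. Myerson's solution then takes the following form; see \citet{CM04} and \citet{CFR22}. For $\lambda\in\R^N_{++}$, let
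\[
W_\lambda(t)=\max_{a\in A}\big[\lambda(t_1)x_1^a(t)+\lambda(t_2)x_2^a(t)\big]>0 .
\]

\begin{df}
A vector $X\in\hat F(\Gamma)$ is a Myerson allocation if there is $\lambda\in\R^N_{++}$ such that $\lambda(k)X(k)=\frac12W_\lambda[k]$ for all $k\in N$.
\end{df}

In words, each type gets half of the weighted surplus of the states in which she is present. Summing over $k$ gives $\lambda\cdot X=|W_\lambda|$. Hence, any mechanism that yields $X$ attains $W_\lambda(t)$ in every state and is interim efficient. The definition is a fixed point condition, like that of a competitive equilibrium, and one might expect it to have several solutions. It does not.

\begin{prop}\label{p:unique}
Every problem has exactly one Myerson allocation.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Existence follows from a standard fixed point argument, which is given in the Appendix. Let $X$ and $X'$ be Myerson allocations, with weights $\lambda,\lambda'$ and mechanisms $\mu,\mu'$. Put
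\[
z_i(t)=\lambda(t_i)x_i^{\mu(t)}(t),\qquad W=z_1+z_2=W_\lambda,\qquad \xi=z_1-z_2,
\]
and define $z_i'$, $W'$ and $\xi'$ from $\lambda'$ and $\mu'$ in the same way. For $k\in T_i$ we have $z_i[k]=\frac12W[k]$. Hence $\xi[k]=0$ for every $k\in N$, and likewise $\xi'[k]=0$.

In state $t$, let $p=\sqrt{\lambda'(t_1)/\lambda(t_1)}$ and $q=\sqrt{\lambda'(t_2)/\lambda(t_2)}$. Evaluating each mechanism with the other one's weights gives $p^2z_1+q^2z_2\le W'$ and $z_1'/p^2+z_2'/q^2\le W$. Equivalently,
\begin{align*}
(p^2+q^2)W+(p^2-q^2)\xi&\le 2W',\\
(p^2+q^2)W'-(p^2-q^2)\xi'&\le 2p^2q^2W.
\end{align*}
Divide the first inequality by $p+q$ and the second by $pq(p+q)$, and add them:
\[
\frac{(p-q)^2}{p+q}\Big(W+\frac{W'}{pq}\Big)+(p-q)\,\xi+\Big(\frac1p-\frac1q\Big)\xi'\le0 .
\]
Now sum over all states. As $p$ depends only on $t_1$ and $q$ only on $t_2$, the terms with $\xi$ and $\xi'$ sum to zero. Since $W,W'>0$, we get $p=q$ in every state. Therefore $\lambda'$ is a multiple of $\lambda$, and $X'=X$.
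\end{proof}

We call the resulting solution the \textit{Myerson solution}. In a dollar problem it is obtained with $\lambda\equiv1$, by giving player $i$ the dollar with probability $\frac12(1+d(t_i)-d(t_j))$. Our first main result is the following.

\begin{tm}\label{t:ver}
With verifiable types, exactly two solutions satisfy IR, IIA, SI, PI and TS: the disagreement solution and the Myerson solution.
\end{tm}

\begin{proof}[Proof of Theorem \ref{t:ver}]
The disagreement solution clearly satisfies the axioms. The Myerson solution satisfies IR, and it depends only on the arrays. For SI and TS, replace $\lambda$ by $\lambda/c$ and by $\lambda\circ\varphi$. For IIA, suppose that the Myerson allocation remains feasible when alternatives are deleted. A mechanism that yields it attains $W_\lambda(t)$ in every state, so $W_\lambda$ is unchanged. The allocation is therefore a Myerson allocation of the smaller problem, and by Proposition \ref{p:unique} it is the only one.

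Conversely, let $\sigma$ satisfy the axioms and not be the disagreement solution. For $W>0$ and $B>0$, let $\Gamma(W,B)$ have the alternatives $0$, $((1+B)W,-BW)$ and $(-BW,(1+B)W)$. By Observation \ref{o:tr}, it fills the frame $(1,W)$ when $B$ is large. Write $\rho(W)=\rho(1,W)$. By PI and SI, this vector does not depend on the prior. By SI, every frame $(\lambda,W)$ with $W>0$ can be filled, and
\[
\rho(\lambda,W)=\rho(W)/\lambda,\qquad \rho(cW)=c\rho(W)\quad(c>0).
\]
Call $W'(t')=\theta(t_1')\theta(t_2')W(\varphi(t'))$ a \textit{split} of $W$. Splitting types turns $\Gamma(W,B)$ into $\Gamma(W',B)$, so TS gives
\begin{equation}\label{e:split}
\rho(W')(k')=\theta(k')\,\rho(W)(\varphi(k')).
\end{equation}
Let $(\beta_1,\beta_2)$ be the value of $\rho$ when each player has one type and $W=1$.

\medskip
\noindent\textit{Step 1: $\rho(W)(N)=|W|$ for all $W>0$.} Let $c=\rho(W)(N)/|W|$. If $0<c<1$, a problem that fills $(1,cW)$ lies in $(1,W)$ and has $\rho(W)$ in its feasible set. Lemma \ref{l:frame} gives $c\rho(W)=\rho(W)$, which is false. Suppose $c=0$. Every problem with these type sets lies in $(1,CW)$ for large $C$, so its solution is $0$. A constant matrix of any size is a split of a $1\times1$ matrix. By \eqref{e:split}, $\beta_1=\beta_2=0$, and $\rho$ vanishes on the constant matrices of all sizes. The same argument then gives $\sigma\equiv0$, which we have excluded. Hence $c=1$. In particular, $\beta_1+\beta_2=1$.

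\medskip
\noindent\textit{Step 2: comparing two frames.} Let $K$ and $N\setminus K$ be linked, and let $c>1$. Let $W,W'>0$ satisfy $W'(t)=cW(t)$ if both types in $t$ belong to $K$, and $W'(t)=W(t)$ if neither does. Put $h=(|W'|-|W|)/(c-1)$. We claim that it is impossible to have
\begin{equation}\label{e:cross}
\rho(W)(K)<h<\rho(W')(K)/c .
\end{equation}
Suppose that \eqref{e:cross} holds. Let $\lambda$ equal $c$ on $K$ and $1$ elsewhere. The solutions $X=\rho(W)$ and $X'=\rho(W')/\lambda$ of the frames $(1,W)$ and $(\lambda,W')$ then satisfy $X(K)<h<X'(K)$. In each state, the equations
\[
x_1(t)+x_2(t)=W(t),\qquad \lambda(t_1)x_1(t)+\lambda(t_2)x_2(t)=W'(t)
\]
are either equivalent or linearly independent, so some array $x$ satisfies all of them. Summing them over states shows that $x$ gives the set $K$ a total payoff of $h$. Fix a state $t^*$ with exactly one type in $K$.

Starting from $x$, transfer $h-X(K)$ in state $t^*$ from the type in $K$ to the other type. This preserves the first equation and lowers the left-hand side of the second. By Step 1, the total payoffs of $K$ and $N\setminus K$ now agree with those in $X$. Transfers within $K$ and within $N\setminus K$ change neither left-hand side. By Observation \ref{o:tr}, we thus reach an array that lies in both frames and has payoff vector $X$.

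Starting again from $x$, give the type in $K$ an extra $e=X'(K)-h$ in state $t^*$ and take $ce$ from the other type. This preserves the second equation and lowers the left-hand side of the first. As $\lambda\cdot X'=|W'|$, we reach in the same way an array that lies in both frames and has payoff vector $X'$.

These two arrays, together with $0$ and a small positive array, form a problem that lies in both frames. By Lemma \ref{l:frame}, its solution equals both $X$ and $X'$. This contradiction proves the claim.

\medskip
\noindent\textit{Step 3: $\rho(W)(k)=\beta_iW[k]$ for $k\in T_i$.} Let $\pi_k(W)=W[k]-\rho(W)(k)$. Suppose that player $i$ has at least two types, and that $W'$ differs from $W$ only in states that contain $k$. Then
\begin{equation}\label{e:mono}
W'[k]>W[k]\quad\text{implies}\quad \pi_k(W')\ge\pi_k(W).
\end{equation}
If not, put $D=W'[k]-W[k]$ and choose $h$ with $\rho(W)(k)<h<\rho(W')(k)-D$. By IR, $h>0$. Then \eqref{e:cross} holds for $K=\{k\}$ and $c=1+D/h$, contrary to Step 2.

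Take $i=1$; the other case is the same. List the rows of $W$ as $k_1=k,k_2,\dots,k_m$, and write $r(W,k)=\pi_k(W)/W[k]$. Fix $\eta>1$. Replace row $k_1$ by the multiple of row $k_2$ that has sum $\eta W[k_1]$. The new matrix is a split of a matrix $W^2$ with rows $k_2,\dots,k_m$, obtained by adding up the two proportional rows. By \eqref{e:mono} and \eqref{e:split},
\[
r(W,k_1)\le\eta\, r(W^2,k_2).
\]
Repeat this with $k_2$ and $k_3$, and so on. The last matrix $W^m$ has one row and is thus a split of a $1\times1$ matrix, so $r(W^m,k_m)=1-\beta_1$. Hence $r(W,k)\le\eta^{m-1}(1-\beta_1)$. With $0<\eta<1$, all these inequalities are reversed. Letting $\eta$ tend to $1$ gives $r(W,k)=1-\beta_1$.

\medskip
\noindent\textit{Step 4: $\beta_1=\beta_2=\frac12$.} Suppose $\beta_1>\frac12>\beta_2$; the opposite case is the same. Give each player two types, let $K$ consist of the first type of each, and take
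\[
W=\begin{pmatrix}1&1\\2&1\end{pmatrix},\qquad
W'=\begin{pmatrix}c&2\\1+\frac32(c-1)&1\end{pmatrix}.
\]
Then $h=\frac52$. By Step 3, $\rho(W)(K)=2+\beta_2<h$, while $\rho(W')(K)/c$ tends to $2+\beta_1>h$ as $c\downarrow1$. This contradicts Step 2.

\medskip
\noindent\textit{Step 5.} Let $\Gamma$ be any problem, with Myerson allocation $X$ and weights $\lambda$. It lies in the frame $(\lambda,W_\lambda)$. By Steps 3 and 4, $\rho(\lambda,W_\lambda)=X$. Lemma \ref{l:frame} gives $\hat\sigma(\Gamma)=X$.
\end{proof}

We add two remarks on the scope of the theorem.

\medskip
\noindent\textbf{Remark 1: Equal power comes from two-sided information.}

\noindent Step 4 uses a problem in which both players are privately informed. If bargaining power is unequal, the set $K$ gains when surplus moves from a state where it holds the weak role to one where it holds the strong role, even though the total surplus is unchanged. Step 2 shows that IIA does not allow this. On the class of problems with at most one informed player, applying any asymmetric Nash solution state by state satisfies the axioms.

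\medskip
\noindent\textbf{Remark 2: Three or more players.}

\noindent The model and the axioms can be stated for any number of players. With three or more, only the disagreement solution satisfies them, even when types are verifiable. The reason is that Step 4 then requires all proper coalitions to have the same total power. The proof is in the Appendix.

\section{The unverifiable case}

From now on, types are unverifiable. Our second main result is an impossibility theorem.

\begin{tm}\label{t:imp}
With unverifiable types, the disagreement solution is the only solution that satisfies IR, IIA, SI, PI and TS.
\end{tm}

The Myerson solution rewards each type according to the surplus in her states. Under incentive constraints, the location of the surplus is no longer well defined, because the multipliers $\alpha$ move it between states. The next lemma shows that one problem can fill two frames with entirely different surplus distributions.

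\begin{lm}\label{l:two}
Let $(L,W)$ and $(L',W')$ be frames with the same $\lambda$, with $|W|=|W'|=1$ and with $W'>0$. Suppose that

(a) for every type $k$, row $k$ of $L$ and row $k$ of $L'$ are linearly independent, and

(b) there is $q\in\R^N$ with $Lq>0$ and $L'q>0$.

\noindent Then some problem fills both frames.
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:two}]
Let $\lambda\cdot X=1$. Both matrices have column sums $\lambda$, so the coordinates of $LX$ and of $L'X$ sum to one. By Observation \ref{o:tr}, there is an array $z$ with $z_1+z_2=W$ and payoff vector $LX$, and an array $z'$ with $z_1'+z_2'=W'$ and payoff vector $L'X$. For each player $i$ and state $t$, choose $y_i^t\in\R^{T_i}$ such that
\begin{equation}\label{e:y}
\sum_{s\in T_i}L(t_i,s)y_i^t(s)=z_i(t),\qquad
\sum_{s\in T_i}L'(t_i,s)y_i^t(s)=z_i'(t),
\end{equation}
and
\begin{equation}\label{e:ysum}
\sum_{t_j\in T_j}y_i^{(k,t_j)}(s)=X(s)\qquad\text{for all }k,s\in T_i .
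\end{equation}
To do so, fix $t_i=k$. By (a), we can solve \eqref{e:y} for all but one $t_j$. Define the remaining vector by \eqref{e:ysum}. It also satisfies \eqref{e:y}, since $z_i[k]=(LX)(k)$ and $z_i'[k]=(L'X)(k)$.

For each state $t$, define an array $x^t$ by
\[
x_i^t(s_1,s_2)=\begin{cases}y_i^t(s_i)&\text{if }s_j=t_j,\\-Bq(s_i)&\text{if }s_j\ne t_j.\end{cases}
\]
By \eqref{e:y}, $V^L(x^t,t)=W(t)$ and $V^{L'}(x^t,t)=W'(t)$. In any other state $(s_1,s_2)$, there is a player $i$ with $s_j\ne t_j$. Her contribution to $V^L$ is $-B(Lq)(s_i)$. The other player's contribution either has the same form or does not depend on $B$. The same holds for $L'$. By (b), all arrays $x^t$ lie in both frames when $B$ is large.

Consider the mechanism that chooses $x^t$ when $t$ is reported. By \eqref{e:ysum}, type $s$ obtains $X(s)$ whatever she reports. The mechanism is thus incentive compatible, with payoff vector $X$.

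Collect these arrays for each vertex $X$ of the simplex $\{X\ge0:\lambda\cdot X=1\}$. Add $0$ and a strictly positive array that lies in $(L,W)$, scaled down until it also lies in $(L',W')$. The resulting problem fills both frames.
\end{proof}

\begin{prop}\label{p:w}
Fix type sets with $|T_1|,|T_2|\ge2$ and a prior $f$, and let $\sigma$ satisfy IR, IIA and SI on the problems with these data. There is $w\in\R^N_+$, with $w(N)=0$ or $w(N)=1$, such that every frame with $|W|=1$ can be filled and has $\rho(L,W)=w/\lambda$. If $w=0$, then $\sigma$ is zero on all these problems.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:w}]
All frames in this proof have $|W|=1$. Fix $\lambda$, and regard the multiplier matrices with column sums $\lambda$ as points $\alpha$ of a closed orthant. Each such $L$ is strictly diagonally dominant by columns, and hence invertible. Let $q$ solve $Lq=(1,\dots,1)$. The set $O=\{L':L'q>0\}$ is then a relatively open neighborhood of $L$.

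Let $L'\in O$. We claim that some $L''\in O$ has all its rows linearly independent of the corresponding rows of $L$, and also of those of $L'$. Fix a type $k$ and another type $s$ of the same player. If row $k$ of $L''$ is proportional to row $k$ of $L$, then $L''(k,s)L(k,k)=L''(k,k)L(k,s)$. This is a non-trivial affine equation in $\alpha''$, because $L(k,k)>0$ and $\alpha''(k|s)$ does not enter $L''(k,k)$. The same applies to $L'$. Finitely many hyperplanes do not cover $O$, which proves the claim.

Let $W''$ be constant. By Lemma \ref{l:two}, any frames $(L,W)$ and $(L',W')$ can be filled, and
\[
\rho(L,W)=\rho(L'',W'')=\rho(L',W').
\]
So $\rho(L,W)$ does not depend on $W$ and is locally constant in $\alpha$. As the orthant is connected, it depends on $\lambda$ only. Let $w$ be its value at $\lambda\equiv1$. Applying SI to frames with $\alpha=0$ gives $\rho(L,W)=w/\lambda$.

Suppose that $c=w(N)$ lies strictly between $0$ and $1$. A problem that fills $(\lambda,W'')$ with $\lambda\equiv1/c$ has the solution $cw$. It also lies in $(1,W'')$ and has $w$ in its feasible set, so its solution is $w$, a contradiction. Finally, every problem lies in $(\lambda,W'')$ when $\lambda$ is small enough. If $w=0$, Lemma \ref{l:frame} shows that its solution is $0$.
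\end{proof}

\begin{proof}[Proof of Theorem \ref{t:imp}]
Let $\sigma$ satisfy the axioms and let $|T_1|,|T_2|\ge2$. By PI and SI, the vector $w$ of Proposition \ref{p:w} does not depend on the prior. Permuting a player's types maps a problem that fills $(1,W)$, with $W$ constant, to another such problem. By TS, $w$ is therefore constant on $T_1$ and constant on $T_2$.

Let $\Gamma$ fill $(1,W)$, where $W>0$ and $|W|=1$, so that $\hat\sigma(\Gamma)=w$. Split a type $k\in T_1$ into two equally likely types $k'$ and $k''$. The new problem $\Gamma'$ lies in a frame $(1,W')$ with $|W'|=1$. Let $w'$ be the vector that Proposition \ref{p:w} assigns to the new type sets. It is constant on player 1's types, so $w'(k')=w'(k'')$. Adding up these two coordinates gives a vector that is feasible in $\Gamma$. A mechanism that yields this vector remains incentive compatible in $\Gamma'$, where it yields $w'$. Hence $\hat\sigma(\Gamma')=w'$ by Lemma \ref{l:frame}.

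Let $l\ne k$ be another type in $T_1$. By TS,
\[
\tfrac12w(k)=w'(k')=w'(l)=w(l)=w(k).
\]
Thus $w$ vanishes on $T_1$ and, by the same argument, on $T_2$. By Proposition \ref{p:w}, $\sigma$ is zero whenever both players have at least two types. Every problem can be split into such a problem, so TS gives $\sigma\equiv0$.
\end{proof}

\section{Dropping probability invariance}

If the prior describes objective frequencies, one may be willing to let the solution depend on it. Proposition \ref{p:w} does not use PI, and it tells us which solutions then become available.

\begin{tm}\label{t:nash}
Let types be unverifiable, and fix type sets with $|T_1|,|T_2|\ge2$ and a prior $f$. A solution on the problems with these data satisfies strict IR, IIA and SI if and only if there are weights $w\in\R^N_{++}$ such that, for every $\Gamma$, $\sigma(\Gamma)$ maximizes
\[
\prod_{k\in N}U(k)^{w(k)}\quad\text{over}\quad\{U\in F(\Gamma):U\ge0\}.
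\]
\end{tm}

\begin{proof}[Proof of Theorem \ref{t:nash}]
The maximizer is unique and clearly satisfies the three axioms. Conversely, take $w$ from Proposition \ref{p:w}. By strict IR, $w>0$ and $w(N)=1$. Given $\Gamma$, let $X^*$ maximize $\sum_kw(k)\log X(k)$ over the positive vectors in $\hat F(\Gamma)$. It corresponds to the maximizer in the statement. Put $\lambda=w/X^*$. By the first-order condition, $X^*$ maximizes $\lambda\cdot X$ over $\hat F(\Gamma)$, with value one.

By linear programming duality, there are multipliers $\alpha\ge0$ for the incentive constraints such that the maximum of \eqref{e:lag} over all mechanisms equals one. Hence $W(t)=\max_aV^L(x^a,t)$ satisfies $W\ge0$ and $|W|=1$. The array of a lottery that both players always prefer to $a_0$ lies in $(L,W)$. So $(L,W)$ is a frame, and $\Gamma$ lies in it. Since $\rho(L,W)=w/\lambda=X^*$, Lemma \ref{l:frame} gives $\hat\sigma(\Gamma)=X^*$.
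\end{proof}

For a given prior, the solution thus depends only on the set $F(\Gamma)$. We did not assume this, and it fails with verifiable types: the Myerson solution satisfies the same three axioms, yet it treats frames with the same $\lambda$ and $|W|$ differently.\footnote{For complete information, \citet{CL15} shows how dependence on utilities alone can be derived from axioms on economic environments.}

It remains to determine the weights. The \textit{Harsanyi-Selten solution}, as defined for mechanisms by \citet{MY79}, uses $w(k)=\frac12f_i(k)$ for $k\in T_i$. Type splitting says little about correlated priors, since it only relates a type to her own copies. We therefore allow the players' coins to be correlated.

Say that $\Gamma'$ \textit{refines} $\Gamma$ if it has the same alternatives and there is a map $\varphi$ from each $T_i'$ onto $T_i$ with three properties: $u_i'(a,t')=u_i(a,\varphi(t'))$; the image of $f'$ is $f$; and each type $t_i'$ believes that $\varphi(t_j')$ has the distribution $f(\cdot|\varphi(t_i'))$. The extra signals are thus irrelevant for payoffs, and they tell a player nothing new about her opponent's original type \citep[compare][]{LI15}. Every incentive compatible mechanism of $\Gamma$ remains so in $\Gamma'$, with the same interim utilities. A refinement therefore only adds options, and the second axiom below is the counterpart of IIA for these options.

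\medskip
\noindent\textbf{Symmetry.} Renaming the types or the players renames the solution accordingly.

\medskip
\noindent\textbf{Irrelevant signals.} If $\Gamma'$ refines $\Gamma$ and $\sigma(\Gamma')=U\circ\varphi$ for some $U\in F(\Gamma)$, then $\sigma(\Gamma)=U$.

\medskip
\noindent\textbf{Continuity.} If $\Gamma^n$ differs from $\Gamma$ only in the prior, $f^n\to f$, and $F(\Gamma^n)\to F(\Gamma)$ in the Hausdorff metric, then $\sigma(\Gamma^n)\to\sigma(\Gamma)$.

\begin{tm}\label{t:hs}
With unverifiable types, the Harsanyi-Selten solution is the only solution that satisfies strict IR, IIA, SI, symmetry, irrelevant signals and continuity.
\end{tm}

The proof is in the Appendix. Its main step is that every prior with rational marginals has a refinement in which all types of both players are in symmetric positions. Continuity is needed only to reach irrational marginals.

\section{Applications to Bargaining Theory}

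We now turn to the neutral solution, to the question raised by van Damme and Lang, and to non-cooperative foundations.

\subsection{The neutral solution is multi-valued}

Theorem \ref{t:imp} suggests that the neutral solution cannot be single-valued. We confirm this in the dollar problem, using the following special case of the characterization in \citet{MY84}; see also \citet[Chapter 10]{MY91}. An incentive compatible mechanism with payoff vector $X$ is a neutral solution if, for some multiplier matrix $L$,
\begin{equation}\label{e:neutral}
(LX)(k)=\tfrac12W[k]\ \text{ for all }k\in N,\quad\text{where } W(t)=\max_{a\in A}V^L(x^a,t).
\end{equation}
(Summing over $k$ gives $\lambda\cdot X=|W|$, so such a mechanism is interim incentive efficient.)

\begin{prop}\label{p:multi}
Consider the dollar problem in which the players are, independently, weak ($d=0.1$) with probability $\frac13$ and strong ($d=0.4$) with probability $\frac23$. For all $b_1,b_2\in(0.45,0.55)$ with $b_1+b_2=1$, some neutral solution gives player $i$ the gain $b_i/3+0.1$ when she is weak and $b_i/3-0.05$ when she is strong.
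\end{prop}

\begin{proof}[Proof of Proposition \ref{p:multi}]
Let $e_i=0.1$ if player $i$ reports that she is weak, and $e_i=b_i$ otherwise. The mechanism prescribes agreement with probability $\frac14$ if both report that they are strong, and with probability one otherwise. Given agreement, player $i$ gets the dollar with probability $\frac12(1+e_i-e_j)$. Truthful reports yield the stated gains. A weak type who lies also gains $b_i/3+0.1$, and a strong type who lies gains $b_i/3-0.2$. So the mechanism is incentive compatible.

Let $\alpha_i=(b_i-0.4)/0.15\in(0,1)$. With the weak type listed first, let player $i$'s block of $L$ be
\[
\begin{pmatrix}1&0\\-\alpha_i&1+\alpha_i/2\end{pmatrix}.
\]
Its column sums are positive. Both agreements have the virtual surplus $f(t)(1-e_1-e_2)\ge0$, which therefore equals $W(t)$. The two sides of \eqref{e:neutral} both equal $(0.3+b_i)/9$ for the weak type and $(0.9-b_i)/9$ for the strong type.
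\end{proof}

Every correspondence that satisfies Myerson's three axioms contains the neutral solution. Hence, none of them determines the players' interim utilities uniquely.

\subsection{Limited commitment}

\citet{DL24} argue that players who can renegotiate need a solution that avoids disagreement when disagreement is known to be inefficient. In every dollar problem, a constant lottery achieves this and is strictly individually rational. Nevertheless, Nash's axioms do not allow such a solution, even without PI, TS or symmetry. The proof is in the Appendix.

\begin{cor}\label{c:ineff}
Let types be unverifiable, and fix type sets with $|T_1|,|T_2|\ge2$ and a prior $f$. If a solution satisfies strict IR, IIA and SI, there is a dollar problem with prior $f$ in which every mechanism that yields the solution selects $a_0$ with positive probability.
\end{cor}

\subsection{The Nash program}

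For verifiable types, \citet{CFR22} study the equilibria of a two-stage bargaining game in which the players always agree. They show that, under regularity conditions, all interim efficient limits of these equilibria, as frictions vanish, belong to Myerson's solution. Our uniqueness argument does not use the finiteness of $A$. Hence, when the prior has full support and both players can gain in every state, all these limits yield the same interim utilities. The strategic and the axiomatic approach then select the same point, as they do under complete information.

For unverifiable types, \citet{PE22,PE24} obtains uniqueness results for bargaining over mechanisms when there is a single good with transfers, and information is one-sided or each player has two types. Theorem \ref{t:imp} limits what a general result of this kind can look like. Suppose that a procedure lets each player force disagreement, and that its equilibrium concept selects unique interim utilities and respects the three invariances. Then, unless it never generates any gains, its outcome must violate IIA.

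\section{Conclusion}

We have determined all single-valued bargaining solutions that are individually rational, satisfy IIA and do not depend on how the problem is described. Private information as such is no obstacle to Nash's theory. With verifiable types, the axioms select one non-trivial solution, and they even imply that it is efficient and symmetric. The obstacle is the incentive constraints, which leave only disagreement.

A theory for unverifiable types must therefore give something up. One can give up probability invariance, and arrive at the Harsanyi-Selten solution. One can give up uniqueness, as the neutral solution does. Or one can give up IIA. By Corollary \ref{c:ineff}, this last step is unavoidable for a single-valued, scale invariant and strictly individually rational solution that always produces agreement in dollar problems.

Like Myerson's, our axioms range over problems in which a player's utility may depend on both types, and the proofs use such problems. We have not determined which solutions satisfy Nash's axioms when these are imposed only on problems with private values.

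\newpage
\begin{center}
{\large\textbf{Appendix: Remaining proofs}}
\end{center}

\begin{proof}[Proof of existence in Proposition \ref{p:unique}]
Choose $\gamma>0$ such that all entries of the array of some lottery are at least $\gamma$. Let $M$ be the largest coordinate of any vector in $\hat F(\Gamma)$. Then $M\ge\gamma|T_i|$ for both $i$, so
\[
\Omega=\{w\in\R^N:\ w(k)\ge\gamma/(4M)\text{ for all }k,\ \ w(T_1)=w(T_2)=\tfrac12\}
\]
is non-empty, compact and convex. For $w\in\Omega$, let $X_w>0$ be the unique maximizer of $\prod_kX(k)^{w(k)}$ over $\hat F(\Gamma)\cap\R^N_+$. It is continuous in $w$. Put $\lambda=w/X_w$. Then $X_w$ maximizes $\lambda\cdot X$ over $\hat F(\Gamma)$, so $|W_\lambda|=1$. Define $w'(k)=\frac12W_\lambda[k]$. We have $w'(T_i)=\frac12$, and $w'(k)\ge\frac12\gamma\lambda(T_j)\ge\gamma/(4M)$ for $k\in T_i$. So $w\mapsto w'$ maps $\Omega$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $X_w$ is a Myerson allocation.
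\end{proof}

\begin{proof}[Proof of Remark 2]
Let there be $n\ge3$ players, and suppose that $\sigma$ satisfies the axioms and is not identically zero. We follow the proof of Theorem \ref{t:ver}. A transfer between types of two different players can now be made in any state that contains both. Call a set linked if it is a singleton or contains types of at least two players. Observation \ref{o:tr} and Lemma \ref{l:frame} remain valid. Let $\Gamma(W,B)$ have $n$ agreements, the $i$-th of which gives $(1+(n-1)B)W$ to player $i$ and $-BW$ to each other player.

Step 1 is unchanged and gives $\sum_i\beta_i=1$. Step 2 holds with ``both'' and ``neither'' read as ``all'' and ``none''. In its proof, $t^*$ is any state with a type in $K$ and a type outside $K$.

In Step 3, the chain of replacements ends with a function $W^m$ for which player $i$ has a single type $k$. As $n\ge3$, the set $N\setminus\{k\}$ is still linked, so \eqref{e:mono} holds for any two positive functions on these type sets. By homogeneity, $r(\cdot,k)$ takes the same value on all of them. For a constant function, this value is $1-\beta_i$. Hence, as before, $\rho(W)(k)=\beta_iW[k]$ for all $W>0$ and $k\in T_i$.

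Now give each player two types, and let $K$ contain one type of each. Label a state by the coalition $S$ of players whose types belong to $K$. Then $\rho(W)(K)=\sum_S\beta(S)W(S)$, where $\beta(S)=\sum_{i\in S}\beta_i$. Suppose that $\beta(S)>\beta(S')$ for two non-empty proper coalitions. Let $W$ equal $2$ at $S'$ and $1$ elsewhere. Choose $h$ strictly between $\rho(W)(K)\ge1$ and $\rho(W)(K)+\beta(S)-\beta(S')$. Let $W'$ equal $c$ at the grand coalition, $2$ at $S$, $1+(c-1)(h-1)$ at $S'$, and $1$ elsewhere. For $c>1$ close to $1$, \eqref{e:cross} holds, which is impossible. So all non-empty proper coalitions have the same $\beta(S)$. Comparing $\{i\}$ with $\{i,j\}$ gives $\beta_j=0$ for every $j$, contradicting $\sum_i\beta_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hs}]
The Harsanyi-Selten solution clearly satisfies strict IR, IIA, SI and symmetry. It is continuous because its objective is jointly continuous and its maximizer is unique and strictly positive. If $\Gamma'$ refines $\Gamma$, then $F(\Gamma')$ contains $U\circ\varphi$ for all $U\in F(\Gamma)$, and the two objectives agree at $U\circ\varphi$ and $U$. This gives irrelevant signals.

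Conversely, let $\sigma$ satisfy the axioms, and assume first that $|T_1|,|T_2|\ge2$. Call a prior \textit{regular} if its vector $w$ from Proposition \ref{p:w} equals $\frac12f_i$ on each $T_i$. By the proof of Theorem \ref{t:nash}, it suffices to show that every prior is regular.

A problem lies in the frame $(1,f)$ exactly if $u_1+u_2\le1$ for all alternatives and states. Let $a^*$ give both players $\frac12$ in every state. By Lemma \ref{l:frame}, a problem with a regular prior that satisfies $u_1+u_2\le1$ and contains $a^*$ has the solution $U\equiv\frac12$.

Given $f$, let $\Gamma$ fill $(1,f)$. We may assume that it contains $a^*$ and, for each $t$, an alternative $a^t$ that gives both players $0$ in state $t$ and $-1$ in all other states. Since $\hat\sigma(\Gamma)=w$, the prior $f$ is regular if and only if $\sigma(\Gamma)\equiv\frac12$.

\medskip
\noindent\textit{Rational marginals.} We refine $\Gamma$ twice. First, draw two states $t$ and $\tilde t$ independently from $f$. Tell player 1 the pair $(t_1,\tilde t_2)$ and player 2 the pair $(\tilde t_1,t_2)$, and let utilities depend on $t$ only. In this refinement, both players' types are drawn from copies of $R=T_1\times T_2$. The prior $g$ on $R\times R$ is symmetric, with full support and a rational marginal $g_1$.

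Choose an integer $m$ such that $mg_1$ is integer-valued. Let $\mathcal C$ be the set of non-negative integer $R\times R$ matrices whose row sums and column sums are both given by $mg_1$. The transportation polytope with these margins has integer vertices, so it is the convex hull of $\mathcal C$. The positive matrix $mg$ lies in its relative interior. Hence $mg=\sum_{C\in\mathcal C}\nu(C)C$ for some distribution $\nu$ with full support. Averaging with the transposed distribution, we can make $\nu$ invariant under transposition.

In the second refinement, a type is a string in $R^m$ in which each letter $r$ occurs $mg_1(r)$ times. Draw $C$ from $\nu$. Then draw $(s_1,s_2)$ uniformly from the pairs of strings in which each pair of letters $(r,r')$ occupies $C(r,r')$ positions. The resulting prior $f'$ has full support. Let $\varphi$ map a string to its first letter.

Given $C$, the string $s_1$ is uniformly distributed, so it is independent of $C$, and its first letter has the distribution $g_1$. Given $C$ and a string $s_1$ with first letter $r$, the first letter of $s_2$ is $r'$ with probability $C(r,r')/(mg_1(r))$. Averaging over $C$ gives $g(r'|r)$. The same holds for player 2. We have thus obtained a refinement, and composing the two maps shows that the resulting problem $\Gamma'$ refines $\Gamma$.

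The prior $f'$ is invariant under exchanging the players, and under permuting the positions in both strings simultaneously. These operations can take any type to any other, and they map problems that fill $(1,f')$ to problems that fill it. By symmetry, all types have the same weight. They also have the same probability, so $f'$ is regular. Hence $\sigma(\Gamma')\equiv\frac12$, and irrelevant signals gives $\sigma(\Gamma)\equiv\frac12$.

\medskip
\noindent\textit{Arbitrary marginals.} Let $f^n\to f$ be rational priors with full support, and let $\Gamma^n$ be $\Gamma$ with the prior $f^n$. Then $\sigma(\Gamma^n)\equiv\frac12$. The mechanism $t\mapsto a^t$ satisfies all incentive constraints strictly. Mixing any incentive compatible mechanism of $\Gamma$ with a small amount of it gives a mechanism that is incentive compatible in $\Gamma^n$ for large $n$. Conversely, limits of incentive compatible mechanisms are incentive compatible. Thus $F(\Gamma^n)\to F(\Gamma)$, and continuity gives $\sigma(\Gamma)\equiv\frac12$.

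\medskip
\noindent\textit{A player with one type.} Split types as in TS to obtain a refinement $\Gamma'$ with at least two types on each side. Copies of a type have the same preferences and beliefs, so an incentive compatible mechanism gives them the same utility. Such a mechanism can be simulated in $\Gamma$ by drawing the copies at random. Hence $F(\Gamma')=\{U\circ\varphi:U\in F(\Gamma)\}$. By the cases already treated, $\sigma(\Gamma')=U\circ\varphi$, where $U$ is the Harsanyi-Selten solution of $\Gamma$. Irrelevant signals gives $\sigma(\Gamma)=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ineff}]
Let $w$ be the weights from Theorem \ref{t:nash}. Fix $k\in T_1$, put $S=T_1\setminus\{k\}$, and let $0<\varepsilon<\frac16$. Give $k$ and the types of player 2 distinct disagreement values in $(0,\varepsilon)$. Give the types in $S$ distinct values in $(1-3\varepsilon,1-2\varepsilon)$. The lottery $\ell$ that awards the dollar to player 2 with probability $\frac32\varepsilon$, and to player 1 otherwise, gives every type a gain of at least $\varepsilon/2$.

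Theorem 1 of \citet{DL24} implies that, under an incentive compatible mechanism that never selects $a_0$, a player's interim probability of getting the dollar does not depend on her type. If such a mechanism is individually rational, this probability exceeds $1-3\varepsilon$ for player 1. All types in $S\cup T_2$ then gain less than $3\varepsilon$, and the weighted Nash product is at most $(3\varepsilon)^{w(S)+w(T_2)}$.

Compare this with the following mechanism. With probability $\frac12$, it uses $\ell$. With probability $\frac12$, it lets player 1 choose between the fair lottery and $a_0$. This mechanism is incentive compatible, and only type $k$ chooses the fair lottery. The types in $S$ gain at least $\varepsilon/4$, type $k$ gains at least $\frac16$, and each $t_2$ gains at least $\frac16f(k|t_2)$. The weighted Nash product is thus at least $C\varepsilon^{w(S)}$, where $C>0$ does not depend on $\varepsilon$. As $w(T_2)>0$, this exceeds the previous bound when $\varepsilon$ is small.
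\end{proof}

\end{document}
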